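\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Circumscribing rhombic dodecahedra with the Borsuk--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Makeev and Kuperberg proved that every strictly convex body in $\R^3$ is
inscribed in an affine image of the rhombic dodecahedron. We give a short proof
whose only topological input is the Borsuk--Ulam theorem on $S^4$. The
constant-width case takes a few lines. We also recover the odd homological count
in that case and Makeev's description of the possible exceptions among all convex
bodies, and we show that a proposed extension of the affine theorem to other
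dodecahedra fails.
\end{abstract}

A convex set is \emph{inscribed} in a polytope if it lies in the polytope and
meets every facet. P\'al \cite{Pal} found a regular hexagon around each plane body
of constant width, and Makeev \cite{Makeev94} conjectured an analogue in every
dimension. In $\R^3$ the role of the hexagon is played by the rhombic dodecahedron
$$D=\{(x,y,z):\ |x|+|y|\le 1,\ \ |y|+|z|\le 1,\ \ |z|+|x|\le 1\}.$$
This case of the conjecture was settled by Makeev \cite{Makeev97}, by Hausel,
Makai and Sz\H{u}cs \cite{HMS}, and by Kuperberg \cite{Kuperberg}. The purpose of
this note is to give a simpler proof of the more general affine statement, which
is Theorem~1 of \cite{Kuperberg} and also follows from \cite{Makeev97}.

\begin{theorem}\label{th:affine}
If $K\subset\R^3$ is a strictly convex body, then some invertible affine map takes
$K$ to a body inscribed in $D$.
\end{theorem}

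For constant width, $D$ can be deformed. Given $\alpha,\beta>0$ with
$2\alpha^2+\beta^2=1$, let
$$P_\alpha=\{(x,y,z):\ |x|\le1,\ \ |y|\le 1,\ \
\alpha|x|+\alpha|y|+\beta|z|\le 1\}.$$
Then $P_{1/2}$ is similar to $D$ and has inradius 1. On the way to
Theorem~\ref{th:affine} we reprove the following result of \cite{Kuperberg}.

\begin{theorem}\label{th:width}
For each $\alpha$, every body of constant width $2$ in $\R^3$ is inscribed in a
congruent copy of $P_\alpha$.
\end{theorem}

The proofs for constant width in \cite{HMS,Kuperberg} show that a vector bundle
over $\mathrm{SO}(3)/S_4$ has a non-zero characteristic class, by counting the
transverse zeros of a test section or by computing cup products. To reach
Theorem~\ref{th:affine}, Kuperberg then defines an Euler class for proper sections
over a non-compact quotient of the affine group, deforms $K$ to a ball, and
analyzes a normal bundle. (We have seen the statement in \cite{Makeev97}, but not
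its proof.) Our argument needs no bundles, transversality or homotopy. We describe
a dodecahedron by three vectors $a,b,c$ and choose $c$ to maximize a determinant.
This leaves four equations in $a$ and $b$, which amount to one odd map from $S^4$
to $\R^4$. The whole proof of Theorem~\ref{th:affine} is in
Sections~\ref{s:support}, \ref{s:pairs} and~\ref{s:affine}.

Several ingredients have earlier sources. The use of the odd part of the support
function is standard. Our map $F$ is an explicit form of Kuperberg's splitting of
his bundle into three equal line bundles, and Lemma~\ref{l:flat} proves an
observation from his paper. Lemma~\ref{l:pairs} is known in an equivalent form
\cite[Example 4.1]{Gonzalez}, as a consequence of the fact that the symmetric
square of $\R\mathrm{P}^2$ is $\R\mathrm{P}^4$ \cite{Massey}. We prove it directly
with eigenvectors. What we believe to be new is the reduction of the
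circumscription problem to that lemma, and in particular the choice of $c$ in
Lemma~\ref{l:top}.

\section{Widths and midplanes}\label{s:support}

We first write circumscription as a system of equations.

Let $K\subset\R^3$ be a convex body, that is, a compact convex set with interior
points. Split its support function $h(\xi)=\max_{p\in K}\xi\cdot p$ into even and
odd parts:
$$w(\xi)=\tfrac12\bigl(h(\xi)+h(-\xi)\bigr),\qquad
m(\xi)=\tfrac12\bigl(h(\xi)-h(-\xi)\bigr).$$
The function $w$ is a norm, and the two support planes with normal $\xi$ are
$\xi\cdot p=m(\xi)\pm w(\xi)$.

A basis $a,b,c$ of $\R^3$ has six \emph{roots}, $a\pm b$, $b\pm c$ and $c\pm a$.
Suppose that there is a point $q$ with $m(\xi)=\xi\cdot q$ for each root $\xi$.
Then the twelve support planes normal to the roots bound the polyhedron
\begin{equation}\label{e:poly}
\{p:\ |\xi\cdot(p-q)|\le w(\xi)\text{ for each root }\xi\}.
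\end{equation}
If moreover $w=1$ on the roots, the affine map
\begin{equation}\label{e:T}
T(p)=\bigl(a\cdot(p-q),\ b\cdot(p-q),\ c\cdot(p-q)\bigr)
\end{equation}
takes this polyhedron to $D$, so $T(K)$ is inscribed in $D$.

The existence of $q$ can be expressed by a single vector equation. For arbitrary
vectors $a,b,c$, put $A(a,b)=\frac12\bigl(m(a+b)+m(a-b)\bigr)$ and
$$F(a,b,c)=\bigl(A(a,b)-A(a,c)\bigr)\,a+\bigl(A(b,c)-A(b,a)\bigr)\,b
+\bigl(A(c,a)-A(c,b)\bigr)\,c.$$
Call a function of several vectors \emph{skew} if negating any one argument leaves
it unchanged, while exchanging any two arguments negates it.

\begin{lemma}\label{l:center}
The map $F$ is continuous and skew. If $a,b,c$ is a basis, then $F(a,b,c)=0$ if
and only if there is a point $q$ with $m(\xi)=\xi\cdot q$ for each root $\xi$.
\end{lemma}

\begin{proof}
Since $m$ is odd, $A$ is odd in its first argument and even in its second. The
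first claim can now be read from the formula for $F$. Also
$m(a\pm b)=A(a,b)\pm A(b,a)$, and similarly for the other pairs. So the six
conditions on $q$ are equivalent to
$$A(a,b)=A(a,c)=a\cdot q,\quad A(b,c)=A(b,a)=b\cdot q,\quad
A(c,a)=A(c,b)=c\cdot q.$$
The three inner products can be prescribed freely, so $q$ exists exactly when the
three coefficients in $F$ vanish.
\end{proof}

\section{Pairs of vectors}\label{s:pairs}

The Borsuk--Ulam theorem \cite{Borsuk} says that a continuous map $f:S^n\to\R^n$
with $f(-X)=-f(X)$ has a zero. We use it once. For a norm $w$ on $\R^3$, let
$$Z=\{(a,b):\ w(a+b)=w(a-b)=1\}.$$

\begin{lemma}\label{l:pairs}
Every continuous skew map $\Psi:Z\to\R^4$ has a zero.
\end{lemma}

\begin{proof}
Regard $S^4$ as the unit sphere in the 5-dimensional space of symmetric
$3\times3$ matrices of trace zero. Let $X\in S^4$ have eigenvalues
$\lambda_1\ge\lambda_2\ge\lambda_3$ and corresponding orthonormal eigenvectors
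$e_1,e_2,e_3$. The vectors
$$u=(\lambda_1-\lambda_2)e_1,\qquad v=(\lambda_2-\lambda_3)e_3$$
are orthogonal and not both zero. Hence we can define $(a,b)\in Z$ by
$$a+b=\frac{u+v}{w(u+v)},\qquad a-b=\frac{u-v}{w(u-v)}.$$
Negating $u$ negates $a$, negating $v$ negates $b$, and exchanging $u$ and $v$
exchanges $a$ and $b$.

Each of $u$ and $v$ is determined by $X$ up to sign, because it vanishes when its
eigenvalue is repeated. Thus $f(X)=\Psi(a,b)$ is well defined. It is continuous:
if $X_k\to X$, then every subsequence has a further subsequence along which the
ordered eigenbases converge, and their limit is an ordered eigenbasis of $X$.
Replacing $X$ by $-X$ exchanges $u$ and $v$, so $f$ is odd. Therefore $f$ has a
zero.
\end{proof}

\section{Constant width}\label{s:width}

This case is not needed later, but it shows the method in its plainest form.

\begin{proof}[Proof of Theorem~\ref{th:width}]
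Here $w(\xi)=|\xi|$, so $Z$ consists of the orthogonal pairs with $|a|^2+|b|^2=1$.
The map
$$\Psi(a,b)=\bigl(F(2\alpha a,\ 2\alpha b,\ 2\beta\,a\times b),\ \
|a|^2-|b|^2\bigr)$$
is continuous and skew, so it has a zero. There $|a|=|b|$, and hence $e_1=a+b$,
$e_2=a-b$, $e_3=2a\times b$ is an orthonormal basis. The three arguments of $F$
form a basis whose roots are, up to sign, $2\alpha e_1$, $2\alpha e_2$ and
$\pm\alpha e_1\pm\alpha e_2+\beta e_3$. Lemma~\ref{l:center} supplies the point
$q$, and the polyhedron \eqref{e:poly} is congruent to $P_\alpha$.
\end{proof}

\section{Strictly convex bodies}\label{s:affine}

For a general norm we need a substitute for the cross product. Call a norm
\emph{round} if the midpoint of any two distinct points of its unit ball is
interior to that ball. (Such norms are usually called strictly convex; we reserve
that term for $K$.) For $(a,b)\in Z$, let
$$Q(a,b)=\{c:\ w(c\pm a)\le1,\ \ w(c\pm b)\le 1\}.$$
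This is the set of translations that put the parallelogram with vertices
$\pm a,\pm b$ inside the unit ball. We lift the parallelogram as high as it will
go, and find that two opposite vertices touch the boundary.

\begin{lemma}\label{l:top}
Let $w$ be round and $(a,b)\in Z$. The function $\det(a,b,\cdot)$ has a unique
maximum point $c=c(a,b)$ on $Q(a,b)$, and $c$ depends continuously on $(a,b)$. If
$a=0$ or $b=0$, then $c=0$. Otherwise $a,b,c$ is a basis, and
\begin{equation}\label{e:touch}
w(c+a)=w(c-a)=1\qquad\text{or}\qquad w(c+b)=w(c-b)=1.
\end{equation}
\end{lemma}

\begin{proof}
If $b=0$, then $w(a)=1$. As $a$ is the midpoint of $a\pm c$, roundness gives
$Q(a,b)=\{0\}$. The case $a=0$ is the same.

Now let $a,b\ne0$. They are independent, since $b=ta$ would force $|1+t|=|1-t|$.
Since $a$ is the midpoint of $a\pm b$, we have $w(a)<1$, and likewise $w(b)<1$. So
$0$ is interior to the compact set $Q(a,b)$, and the maximum is positive. No
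interior point is a maximum point. The midpoint of two distinct points of $Q(a,b)$
is interior, so $c$ is unique.

Suppose that \eqref{e:touch} fails. Then there are $a'=\pm a$ and $b'=\pm b$ with
$w(c-a')<1$ and $w(c-b')<1$. Slide $c$ to $c'=c-t(a'+b')$, which does not change
the determinant. For small $t>0$, the points $c'-a'$ and $c'-b'$ are still
interior to the unit ball. So are
$$c'+a'=(1-t)(c+a')+t(c-b'),\qquad c'+b'=(1-t)(c+b')+t(c-a'),$$
by convexity. Thus $c'$ is an interior maximum point, a contradiction.

For continuity, let $(a_k,b_k)\to(a,b)$ in $Z$, and let $c^*$ be a limit point of
the bounded sequence $c(a_k,b_k)$. Then $c^*\in Q(a,b)$, which suffices if $a=0$
or $b=0$. Otherwise, for $0<t<1$ the point $tc$ satisfies the four inequalities
strictly, so it lies in $Q(a_k,b_k)$ for large $k$. Hence
$\det(a,b,c^*)\ge t\det(a,b,c)$. Letting $t\to1$ gives $c^*=c$.
\end{proof}

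\begin{proposition}\label{p:round}
If the norm $w$ of a convex body $K$ is round, then some invertible affine map
takes $K$ to a body inscribed in $D$.
\end{proposition}

\begin{proof}
With $c=c(a,b)$, define a continuous map $\Psi:Z\to\R^4$ by
$$\Psi(a,b)=\bigl(F(a,b,c),\ \ w(c+a)+w(c-a)-w(c+b)-w(c-b)\bigr).$$
The set $Q(a,b)$ is symmetric about $0$ and does not change when $a$ and $b$ are
negated or exchanged. These operations therefore change only the sign of $c$, and
$\Psi$ is skew. By Lemma~\ref{l:pairs}, it vanishes at some $(a,b)$.

If $a$ or $b$ were zero, the last coordinate of $\Psi$ would be $\pm2$. So $a,b,c$
is a basis. The four numbers $w(c\pm a)$, $w(c\pm b)$ are at most 1, the two pairs
have equal sums, and by \eqref{e:touch} one of the sums is 2. Thus $w=1$ on all
six roots. Lemma~\ref{l:center} supplies $q$, and \eqref{e:T} is the required map.
\end{proof}

We remove the roundness assumption by taking a limit. The next lemma says what
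happens if the limit collapses.

\begin{lemma}\label{l:flat}
If a convex set $C$ inscribed in $D$ lies in a plane, then up to a permutation of
coordinates it is the square $|x|+|y|\le1$, $z=0$.
\end{lemma}

\begin{proof}
By the symmetries of $D$, we may write the plane as $rx+sy+tz=\kappa$ with
$\kappa\le0$, $t>0$ and $r,s\in[0,t]$. On the face $x+z=1$ of $D$ we have
$x\ge|y|$ and $z\ge|y|$. At a point of $C$ on this face, both terms in
$\kappa=rx+(sy+tz)$ are non-negative, so they vanish and $\kappa=0$. If $r>0$,
then $x=0$, the point is $(0,0,1)$, and the second term is $t>0$. Hence $r=0$. The
face $y+z=1$ gives $s=0$ in the same way.

So the plane is $z=0$. It cuts $D$ in the square, and it meets each of the faces
$\pm x+z=1$, $\pm y+z=1$ in a single vertex of the square. Thus $C$ contains all
four vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affine}]
Let $K_k$ be the closed $1/k$-neighborhood of $K$. Its norm $w(\xi)+|\xi|/k$ is
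round, because it satisfies the strict triangle inequality for vectors that do not
lie on a common ray. By Proposition~\ref{p:round}, there are invertible affine
maps $T_k$ with $T_k(K_k)$ inscribed in $D$. They send $K$, which contains a ball,
into $D$. So a subsequence converges to an affine map $T$, and by compactness
$T(K)$ is inscribed in $D$.

If $T$ were singular, we could take $T(K)$ to be the square of Lemma~\ref{l:flat}.
Choose points of $K$ that map to $(1,0,0)$ and $(0,1,0)$. The non-constant affine
function $(x+y)\circ T$ attains its maximum over $K$ along the whole segment
between them, contrary to strict convexity. So $T$ is invertible.
\end{proof}

\section{Loose ends}\label{s:ends}

\paragraph{The odd count.}
Kuperberg shows that the rhombic dodecahedra around a body of constant width are
odd in number in a homological sense. This too follows from Lemma~\ref{l:pairs}.
Let $M=\mathrm{SO}(3)/S_4$ be the space of orthonormal bases modulo signs and
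order. His bundle $E$ over $M$ has as its fiber the odd functions on the roots and
their negatives, modulo linear functions. Lemma~\ref{l:center} applies to any such
odd function in place of $m$, so $F$ identifies the 3-dimensional fiber with
$\R^3$. Sections of $E$ thus correspond to continuous skew maps $f$ from
orthonormal bases to $\R^3$. Applying Lemma~\ref{l:pairs} for the Euclidean norm
to
$$\Psi(a,b)=\Bigl(|a||b|\,f\Bigl(\frac a{|a|},\frac b{|b|},
\frac{a\times b}{|a||b|}\Bigr),\ \ |a|^2-|b|^2\Bigr),$$
with the first entry read as $0$ when $a$ or $b$ is zero, we see that every
section has a zero. For a rank 3 bundle over a 3-manifold, the twisted Euler class
is the only obstruction to a nowhere-zero section \cite[\S12]{MS}, so this class
is non-zero. Since $M$ is closed, connected and orientable while $E$ is
non-orientable, the class lies in $\Z/2$, where it counts the zeros of a
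transverse section. Their number is therefore odd.

\paragraph{Other convex bodies.}
Strict convexity entered only in the last paragraph of Section~\ref{s:affine}. A
few more lines give the sharper theorem of Makeev \cite{Makeev97}.

\begin{proposition}
If a convex body $K\subset\R^3$ is not inscribed in any affine image of $D$, then
$K$ contains a parallelogram and lies in a cylinder over it.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{th:affine}, $T(K)$ must be the square, say in $z=0$.
Choose two points of $K_k$ that $T_k$ sends to the faces $x+z=1$ and $x-z=1$. The
segment between them meets the plane $H_k=T_k^{-1}(\{z=0\})$. Along a subsequence,
both endpoints converge to points of $K$ that $T$ sends to $(1,0,0)$, and hence so
does the point in $H_k$. Doing the same at the other three vertices, we get four
coplanar points of $K$ that map to the vertices of the square. They span a
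parallelogram, and $T^{-1}(T(K))$ is a cylinder over it.
\end{proof}

We do not know whether any such exception exists.

\paragraph{Other dodecahedra.}
It is remarked in \cite{Kuperberg} that $P_\alpha$ can replace $D$ in
Theorem~\ref{th:affine} as well. This is not true for every $\alpha$. For
$\xi=(x,y,z)$, let
$$\mu(\xi)=\frac{xyz}{|\xi|^2},\qquad \nu(\xi)=\frac{x^4+y^4+z^4}{|\xi|^3}.$$
For small $\eps>0$, the function $|\xi|+\eps\nu+\eps\mu$ is convex, and smooth
away from $0$, so it is the support function of a strictly convex body $L_\eps$.
Here $w=|\xi|+\eps\nu$ and $m=\eps\mu$.

\begin{proposition}
If $\eps>0$ is small and $2\alpha=\sqrt2-\eps^2$, then $L_\eps$ is not inscribed
in any affine image of $P_\alpha$.
\end{proposition}

\begin{proof}
Otherwise, along a sequence $\eps\to0$, the face normals give bases $a,b,c$ with
$$w(a\pm b)=2\alpha,\qquad w(c\pm a)=w(c\pm b)=1,\qquad F(a,b,c)=0.$$
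Pass to a subsequence along which $a,b,c$ and $c/|c|$ converge. The equations for
$w$ show that $c\to0$ and that the limits $a_0,b_0$ of $a,b$ are orthonormal.
Dividing $w(a+c)-w(a-c)=0$ by $|c|$ shows that $n=\lim c/|c|$ is orthogonal to
$a_0$, and likewise to $b_0$. Divide the three coefficients of $F$ by $\eps$, and
the third also by $|c|$. In the limit we get
$$\mu(a_0\pm b_0)=\mu(a_0)\pm\mu(b_0),\qquad
\partial_n\mu(a_0)=\partial_n\mu(b_0).$$

On the plane $\xi=sa_0+tb_0$, the cubic form
$xyz-(s^2+t^2)\bigl(s\mu(a_0)+t\mu(b_0)\bigr)$ therefore vanishes in four
directions, hence identically. Putting $(s,t)=(1,i)$ shows that one coordinate,
say $z$, is zero on this plane. On its unit circle $\partial_z\mu=xy$, which takes
opposite values at $a_0$ and $b_0$. These values are also equal, so $a_0$ and
$b_0$ lie on coordinate axes. Thus $\nu(a_0)=\nu(b_0)=1$ and
$\nu(a_0\pm b_0)=1/\sqrt2$.

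By convexity $w(a),w(b)\le1$, so $|a|^2,|b|^2\le1-2\eps+o(\eps)$. On the other
hand $w(a\pm b)=2\alpha$ gives $|a\pm b|^2=2-2\eps+o(\eps)$. This contradicts the
parallelogram law.
\end{proof}

\end{document}
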